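\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbf D}
\newcommand{\Db}{\overline{\mathbf D}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\An}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Arg}{Arg}

\title{Handel's fixed point theorem and pseudo-Anosov orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orientation preserving homeomorphism of the open disk whose orbits form an oriented cycle of links at infinity has a fixed point (M Handel) and a simple closed curve of index $1$ (P Le Calvez). We show that, under the same hypotheses, it is isotopic to a pseudo-Anosov map relative to one or two of its periodic orbits. It therefore has a horseshoe, and exponentially many periodic points of every large period. Conversely, a finite family of links with distinct endpoints that contains no such cycle forces no periodic point other than fixed points.
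\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Handel's theorem \cite{Ha2} gives a fixed point for an orientation preserving homeomorphism $f$ of the disk $\D=\{|z|<1\}$ when $n\geq3$ orbits run between points of $S^1$ and the corresponding oriented chords go around a polygon. It is a basic tool in surface dynamics (see Franks \cite{Fr2} and Matsumoto \cite{Mt}). Le Calvez \cite{LC1} weakened the hypothesis at the boundary and proved that $f$ is \emph{recurrent}, that is, has a closed chain of pairwise disjoint free disks. By Franks' lemma \cite{Fr1}, there is then a simple closed curve of index $1$. Other proofs appear in \cite{X1,LR,LC2}, and Xavier \cite{X1,X2} determined which more general cycles of links force a fixed point.

These conclusions are compatible with trivial dynamics: the map $z\mapsto z/2$ of the plane is recurrent. To our knowledge, it was not known whether Handel's hypotheses force even one periodic point that is not fixed. We prove that they force chaos. Say that $f$ is \emph{pseudo-Anosov relative to} a finite invariant set $Y$ if its extension to the sphere $\D\cup\{\infty\}$ is isotopic, relative to $Y\cup\{\infty\}$, to a pseudo-Anosov homeomorphism with these marked points. The hypotheses below are exactly those of \cite[Th\'eor\`eme 0.1]{LC1}.

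\begin{thm}\label{main}
Let $f$ be an orientation preserving homeomorphism of $\D$ and let $n\geq3$. Suppose that there are points $z_i\in\D$ and $\alpha_i,\omega_i\in S^1$, $i\in\Z/n\Z$, such that:
\begin{enumerate}
\item[(i)] $f^k(z_i)$ tends to $\alpha_i$ as $k\to-\infty$ and to $\omega_i$ as $k\to+\infty$;
\item[(ii)] the set $E=\bigcup_i\{\alpha_i,\omega_i\}$ has $2n$ elements;
\item[(iii)] the open counterclockwise arc from $\omega_{i-1}$ to $\omega_i$ meets $E$ exactly at $\alpha_{i+1}$;
\item[(iv)] $f$ extends to a homeomorphism of $\D\cup E$.
\end{enumerate}
Then $f$ is pseudo-Anosov relative to the union of one or two of its periodic orbits.
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses:
\begin{enumerate}
\item[(a)] there is $\lambda>1$ such that, for every large $q$, the map $f$ has at least $\lambda^q$ periodic points of least period $q$;
\item[(b)] there are $r\geq1$ and a compact $f^r$-invariant set $\Lambda\subset\D$ such that $f^r|_\Lambda$ has the full shift on two symbols as a factor. In particular, $f$ has positive topological entropy on a compact invariant subset of $\D$.
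\end{enumerate}
\end{cor}

Hypothesis (iii) is optimal. Call \emph{link} an ordered pair of distinct points of $S^1$. An orientation preserving homeomorphism of $\D$ \emph{realizes} a finite family of links $(\alpha_i,\omega_i)$ if it satisfies (i) and (iv).

\begin{thm}\label{char}
For a finite family of links whose endpoints are all distinct, the following are equivalent:
\begin{enumerate}
\item[(a)] some subfamily of at least three links can be indexed so as to satisfy {\rm(iii)}, for one of the two orientations of $S^1$;
\item[(b)] every realization is pseudo-Anosov relative to a finite invariant set;
\item[(c)] every realization has a periodic point that is not fixed.
\end{enumerate}
If {\rm(a)} fails, there is a realization whose forward orbits all converge in $\Db$.
\end{thm}

\noindent\textbf{Remarks.}
(1) A periodic point that is not fixed makes $f$ recurrent and gives a curve of index $1$ \cite[Propositions 1.2 and 1.4]{LC1}. So Theorem \ref{main} contains the theorems of Handel and Le Calvez. We do not use them, and Sections \ref{s:link}--\ref{s:first} give a new proof of them that needs no Nielsen--Thurston theory.

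\smallskip
(2) At the end of Section 2 of \cite{LC1}, Le Calvez asks whether, under (i)--(iv), every maximal free brick decomposition of $\D\setminus\mathrm{Fix}(f)$ contains a closed chain of bricks. The answer is yes: take the bricks along a periodic orbit.

\smallskip
(3) The word ``large'' in Corollary \ref{cor} cannot be made uniform: for every $Q$, some $f$ satisfying (i)--(iv) has no period between $2$ and $Q$ (Section \ref{s:ex}). Hypothesis (iv) cannot be dropped, by the first remark after \cite[Th\'eor\`eme 0.1]{LC1}.

\medskip
Conclusions of this kind are known for homeomorphisms of closed surfaces, starting from suitable periodic orbits or rotation sets. See Llibre and MacKay \cite{LM}, Addas-Zanata and de Paula Jacoia \cite{AJ}, and Guih\'eneuf and Militon \cite{GM}, who use the forcing theory of Le Calvez and Tal \cite{LT}. Here there is no group of deck transformations, and the given orbits leave every compact set.

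Several of our tools are classical. Studying an isotopy class relative to infinite orbits is the idea of \cite{Ha2}. Sorting fixed point indices by linking numbers goes back to Matsuoka \cite{Mk}. The angle function of Section \ref{s:link} is that of Gambaudo and Ghys \cite{GG}, and the use of prime periods to exclude reducibility follows Boyland \cite{Bo1}. The new step is to look at a large iterate of $f$ relative to \emph{sparse suborbits} of the given orbits.

Section \ref{s:back} collects the results that we quote. Section \ref{s:link} introduces our invariants and ends with the plan of the proof, which occupies Sections \ref{s:trunc}--\ref{s:pA}. Theorem \ref{char} is proved in Section \ref{s:ex}. We close this introduction with some notation.

We write $\HH$ for the group of homeomorphisms of $\Db$ that fix $S^1$ pointwise. An \emph{isotopy} is a path in $\HH$. We write $F\simeq_XF'$ if $F$ and $F'$ are joined by an isotopy that is constant on $X$. By Alexander's trick, an element of $\HH$ supported in a closed disk is isotopic to $\Id$ through such elements. An isotopy $(F_t)_{t\in[0,1]}$ from $\Id$ to $F$ is extended to $t\in\R$ by $F_{t+1}=F_t\circ F$, and $t\mapsto F_t(x)$ is the \emph{trajectory} of $x$. We write $[x,x']$ for a straight segment and $\Arg$ for the argument in $(-\pi,\pi)$.

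\section{Background on isotopy classes}\label{s:back}

We use Thurston's classification in the following form (see \cite{Th,FLP}, and \cite{FM} for the fact that braid groups have no torsion).

\begin{prop}\label{NT}
Let $g\in\HH$ and let $Y\subset\D$ be a finite invariant set with at least three points. If $g$ is not pseudo-Anosov relative to $Y$, one of the following holds.
\begin{itemize}
\item \emph{Periodic case.} For some $r\geq1$ and $k\in\Z$, the map $g^r$ is isotopic relative to $Y$ to the $k$-th power of the Dehn twist about a curve parallel to $S^1$. Moreover $k\neq0$ unless $g\simeq_Y\Id$.
\item \emph{Reducible case.} There is a closed disk $\Delta\subset\D$, with $\partial\Delta\cap Y=\emptyset$, such that $Y_0=Y\cap\Delta$ satisfies $2\leq\#Y_0<\#Y$ and every $g^r(Y_0)$ is equal to $Y_0$ or disjoint from it. If $g^r(Y_0)=Y_0$, then $g^r$ is isotopic relative to $Y$ to a map preserving $\Delta$.
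\end{itemize}
\end{prop}

The dynamics of a pseudo-Anosov map persists under isotopy (Handel \cite{Ha1}, Boyland \cite{Bo1,Bo2}):

\begin{prop}\label{stab}
Let $f$ be a homeomorphism of $S^2$ that is isotopic, relative to a finite set, to a pseudo-Anosov map $\phi$. For every $q$, the map $f$ has at least as many points of least period $q$ as $\phi$ has outside the marked set. There are also a compact $f$-invariant set $X$ and a continuous surjection $p\colon X\to S^2$ with $p\circ f=\phi\circ p$.
\end{prop}

This shows that Theorem \ref{main} implies Corollary \ref{cor}. Indeed, $\phi$ has a mixing Markov partition \cite{FLP}, which gives (a). Some iterate of $\phi$ is conjugate to the full shift on a compact set $\Lambda'$, which can be chosen to avoid any given point. If $\infty\in X$, let it avoid $p(\infty)$. Then $\Lambda=p^{-1}(\Lambda')$ gives (b).

Finally, we recall the homotopy invariance of the fixed point index \cite{Do}.

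\begin{prop}\label{cont}
Let $(F_s)_{s\in[0,1]}$ be an isotopy and let $X$ be a compact open subset of $\{(s,z)\in[0,1]\times\D\mid F_s(z)=z\}$. The index of $F_s$ on the slice $X_s$ does not depend on $s$. If it is not zero, every slice is nonempty.
\end{prop}

\section{Linking and winding numbers}\label{s:link}

For $F\in\HH$ and $x\neq z$ in $\Db$, let $\Theta_F(x,z)$ be the variation of $\arg(F_t(x)-F_t(z))$ along an isotopy from $\Id$ to $F$. This is the continuous determination of $\arg\frac{F(x)-F(z)}{x-z}$ that vanishes on pairs of points of $S^1$, so it does not depend on the isotopy. It is symmetric, it varies continuously along isotopies of $F$, and
\begin{equation}\label{cocycle}
\Theta_{F'F}(x,z)=\Theta_F(x,z)+\Theta_{F'}(F(x),F(z)).
\end{equation}
If $x\in S^1$ and $F(z)=z$, then $\Theta_F(x,z)=0$, since $x-F_t(z)$ stays in an open half-plane. The \emph{linking number} of two fixed points is the integer $L_F(x,z)=\Theta_F(x,z)/2\pi$. We have $L_{F^m}(x,z)=mL_F(x,z)$.

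A \emph{strand} of $F$ is an orbit $O\subset\D$ that goes from a point $\alpha\in S^1$ to a different point $\omega\in S^1$. For $z\in\D$, let $\angle(z)\in(0,2\pi)$ be the argument of $\frac{\omega-z}{\alpha-z}$. The \emph{winding number} of $O$ around a fixed point $z\in\D$ is
\[
w_F(O,z)=1+\frac1\pi\Big(\sum_{x\in O}\Theta_F(x,z)-\angle(z)\Big).
\]
For $x$ near $\alpha$ or $\omega$ the term $\Theta_F(x,z)$ is small, hence equal to $\Arg\frac{F(x)-z}{x-z}$. The two tails of the series therefore telescope, and $w_F(O,z)$ is an odd integer. The values $1$ and $-1$ correspond to the left and right sides of a chord.

The tails telescope locally uniformly in $z$ and along isotopies. So for an isotopy $(F_s)$ that is constant on $O$, the number $w_{F_s}(O,z)$ is locally constant on the set of pairs $(s,z)\in[0,1]\times\D$ with $F_s(z)=z$. The analogous statement holds for linking numbers. For $g\in\HH$, formula \eqref{cocycle} and the identity $\Theta_g(\omega,z)-\Theta_g(\alpha,z)=\angle(g(z))-\angle(z)$ give
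\begin{equation}\label{conj}
L_{gFg^{-1}}(g(x),g(z))=L_F(x,z),\qquad w_{gFg^{-1}}(g(O),g(z))=w_F(O,z).
\end{equation}

To compute winding numbers, fix a continuous determination $\theta(z)$ of $\arg(\alpha-z)$ on $\D$ and put
\[
\Phi^-(x,z)=\theta(z)+\Arg\frac{x-z}{\alpha-z},\qquad
\Phi^+(x,z)=\theta(z)+\angle(z)+\Arg\frac{x-z}{\omega-z}.
\]
These are continuous determinations of $\arg(x-z)$, defined for $z\notin[x,\alpha]$ and for $z\notin[x,\omega]$ respectively.

\begin{lem}\label{formula}
Let $u(t)$ and $z(t)$ be the trajectories of a point of $O$ and of a fixed point $z$. Let $t_0\leq t_1$. Suppose that $z(t)\notin[u(t),\alpha]$ for $t\leq t_0$ and $z(t)\notin[u(t),\omega]$ for $t\geq t_1$. If $\xi$ is the variation of $\arg(u(t)-z(t))$ on $[t_0,t_1]$, then
\[
\pi\,(w_F(O,z)-1)=\Phi^-(u(t_0),z(t_0))+\xi-\Phi^+(u(t_1),z(t_1)).
\]
\end{lem}

\begin{proof}
The sum of the $\Theta_F(x,z)$ is the limit of the variation on $[-k,k]$ as the integer $k$ tends to infinity. The variations on $[-k,t_0]$ and $[t_1,k]$ are computed by $\Phi^-$ and $\Phi^+$, and $\Phi^+(\omega,z)-\Phi^-(\alpha,z)=\angle(z)$.
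\end{proof}

The next lemma keeps our fixed points away from $S^1$. For a compact set $C\subset\Db$, put $C_F=\bigcup_{x\in C}[x,F(x)]$. This set is compact and $C_F\cap S^1=C\cap S^1$. The same is true of $\bigcup_sC_{F_s}$ for an isotopy $(F_s)$, so the lemma holds uniformly along isotopies.

\begin{lem}\label{apriori}
Let $z\in\D$ be a fixed point of $F$.
\begin{enumerate}
\item[(a)] Let $y\neq z$ be a fixed point in $\D$ and let $e\neq e'$ be points of $S^1$. If $L_F(z,y)\neq0$, then $z$ lies in $[y,e]_F\cap[y,e']_F$, a compact subset of $\D$.
\item[(b)] Let $C$ be the closure of the polygonal line through the successive points of a strand $O$. Let $p\in S^1$ be strictly on the left of the chord from $\alpha$ to $\omega$. If $z$ lies in a ball centered at $p$ that misses $C_F$ and the chord, then $w_F(O,z)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $C$ is connected and meets $S^1$, and that $z\notin C_F$. Then $\Theta_F(x,z)=\Arg\frac{F(x)-z}{x-z}$ on $C$, because both sides are continuous in $x$, agree modulo $2\pi$, and vanish on $S^1$. Taking $C=[y,e]$ or $C=[y,e']$ proves (a). In (b), the series defining $w_F(O,z)$ is thus the angle swept by $C$ as seen from $z$. It equals the angle swept by the chord, since the difference is constant on the ball and vanishes outside $\Db$. On the left of the chord, this angle is $\angle(z)$.
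\end{proof}

\begin{lem}\label{red}
In the reducible case of Proposition \ref{NT}, suppose that $g^r$ preserves $Y_0$ and fixes $v\in Y\setminus Y_0$. There is an integer $k$ such that $L_{g^{rm}}(x,v)=mk$ whenever $x\in Y_0$ is fixed by $g^{rm}$.
\end{lem}

\begin{proof}
Let $F\simeq_Yg^r$ preserve $\Delta$, and let $\varphi$ be a continuous determination of $\arg(x-v)$ on $\Delta$. Then $\Theta_F(x,v)-\varphi(F(x))+\varphi(x)$ is a constant $2\pi k$ on $\Delta$. Sum along the orbit of $x$.
\end{proof}

Here is the plan of the proof of Theorem \ref{main}. In Section \ref{s:trunc} we replace $f$, near $S^1\setminus E$, by an element of $\HH$. Each orbit of $z_i$ then splits into $q$ strands of the $q$-th iterate. For large $q$ we keep only a few of them, chosen so that they cross the disk one at a time while the others wait near $E$. Relative to these strands, the iterate is isotopic to a model that pushes points along the chords and does something unknown, but harmless, near $E$. The fixed points of the model are computed in Section \ref{s:model}.

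In Section \ref{s:first} we deduce that there is a periodic orbit $Y_1$ of prime period, with two points around which some strand winds differently. If $f$ is not pseudo-Anosov relative to $Y_1$, these two points turn around each other. Section \ref{s:second} uses this twist to produce a second orbit $Y_2$. In Section \ref{s:pA}, linking numbers show that $f$ is pseudo-Anosov relative to $Y_1\cup Y_2$.

\section{Truncations and isotopies}\label{s:trunc}

Until the end of Section \ref{s:pA}, $f$ satisfies (i)--(iv), and $\OO$ is the union of the orbits of the $z_i$. By (i), the extension of $f$ fixes every point of $E$.

Call \emph{domain} a set $\{r\exp(\ii\theta)\mid0\leq r\leq\varrho(\theta)\}$, where $\varrho$ is continuous, $0<\varrho\leq1$, and $\varrho=1$ exactly in the directions of $E$. Every compact subset of $\D\cup E$ lies in a domain. A \emph{truncation} of $f$ on a domain $J$ is an element of $\HH$ equal to $f$ on $J$.

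\begin{lem}\label{trunc}
There is a truncation $g$ on every domain $J$, and any two are isotopic relative to $J$. Suppose that a finite $f$-invariant set $Y$ lies in the interior of a closed disk contained in $J\cap\D$. If $g$ is pseudo-Anosov relative to $Y$, so is $f$.
\end{lem}

\begin{proof}
Both $J$ and $f(J)$ are closed disks that meet $S^1$ exactly in $E$. The complement of each consists of $2n$ Jordan regions, one along each arc of $S^1\setminus E$. The Schoenflies theorem extends $f|_J$ and $\Id_{S^1}$ over these regions. Uniqueness is Alexander's trick in each region. Finally, on the sphere $\D\cup\{\infty\}$, the map $g^{-1}f$ is supported in a disk disjoint from $Y$. Alexander's trick centered at $\infty$ gives the last claim.
\end{proof}

For $e\in S^1$, let $V_e^\delta=\{x\in\Db\mid|x-e|\leq\delta\}$. Let $V^\delta$ be the union of these convex caps over $E$, with $\delta$ so small that they are disjoint. The next two lemmas hold for any finite set $E\subset S^1$.

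\begin{lem}\label{cut}
Let $(h_t)$ be an isotopy starting at $\Id$ and let $X$ be a set with $h_t(X)\subset V^{\delta/2}$ for all $t$. There is an isotopy $(K_t)$, starting at $\Id$ and supported in $V^\delta$, with $K_t=h_t$ on $X$.
\end{lem}

\begin{proof}
Choose homeomorphisms $\kappa_e\colon\Db\to V_e^\delta$ equal to the identity on $V_e^{\delta/2}$. Set $K_t=\kappa_eh_t\kappa_e^{-1}$ on $V_e^\delta$, and $K_t=\Id$ elsewhere.
\end{proof}

\begin{lem}\label{loop}
Let $U$ be the interior of a closed disk in $\Db$. Let $(h_t)_{t\in[0,1]}$ be an isotopy starting at $\Id$ that fixes pointwise a set $X$ disjoint from $U$. Let $Y$ consist of one fixed point of $h_1$, or of two with linking number $0$, and suppose that $h_t(Y)\subset U$ for all $t$. Then $h_1\simeq_{X\cup Y}\Id$.
\end{lem}

\begin{proof}
The loop $t\mapsto h_t|_Y$ is contractible in the space of injections $Y\to U$. Restriction to $Y$ is a fibration from the group of elements of $\HH$ supported in $\overline U$ onto this space. So the loop lifts to a loop $(k_t)$ based at $\Id$ in this group, and $(k_t^{-1}h_t)$ is the required isotopy.
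\end{proof}

\section{Construction of the model}\label{s:model}

Put $\vartheta=2\pi/n$. By (iii), after a conjugation we may assume that
\[
\alpha_j=\exp\big(\ii(j-\tfrac23)\vartheta\big),\qquad\omega_j=\exp\big(\ii(j+\tfrac23)\vartheta\big).
\]
Here $j$ is any integer, and its class modulo $n$ is called its \emph{color}. Put $\rho=\cos(2\vartheta/3)>0$ and
\[
s_j(x)=\rho-\mathrm{Re}\big(x\exp(-\ii j\vartheta)\big),\quad t_j(x)=\mathrm{Im}\big(x\exp(-\ii j\vartheta)\big),\quad d_j=\ii\exp(\ii j\vartheta).
\]
The chord $\Delta_j$ from $\alpha_j$ to $\omega_j$ has equation $s_j=0$ and direction $d_j$, and $s_j>0$ on its left. It meets only $\Delta_{j-1}$ and $\Delta_{j+1}$, at the points where $t_j=\mp\rho\tan(\vartheta/2)$. We have
\begin{equation}\label{ident}
\begin{gathered}
s_{j-1}+s_{j+1}=2\cos\vartheta\,s_j+2\rho(1-\cos\vartheta),\\
s_{j\pm1}(x+ld_j)=s_{j\pm1}(x)\mp l\sin\vartheta.
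\end{gathered}
\end{equation}
Since $s_1+\dots+s_n=n\rho>0$, \emph{every point is strictly on the left of some chord.}

Fix $\delta$ so that the caps $V_e^\delta$ are disjoint and each meets only its own chord. Write $V=V^\delta$, $A_j=V^\delta_{\alpha_j}$ and $B_j=V^\delta_{\omega_j}$. Choose $0<c<c'<\sin(2\vartheta/3)$ such that the points $a_j,b_j\in\Delta_j$ with $t_j=-c$ and $t_j=c$ are interior to $A_j$ and $B_j$. Then
\[
\kappa=1-\frac\rho c\tan(\vartheta/2)\in(0,1).
\]
Let $S_j=\{x\in\Db\mid|s_j(x)|\leq\varepsilon\}$, with $\varepsilon>0$ so small that:
\begin{itemize}
\item the rectangle $\{|s_j|\leq\varepsilon,\ |t_j|\leq c'\}$ lies in $\D$;
\item $S_j\cap\{t_j\leq-c\}\subset A_j$ and $S_j\cap\{t_j\geq c\}\subset B_j$, and $S_j$ meets no other cap;
\item only consecutive strips meet, and $S_{j-1}\cap S_j$ is a parallelogram that is disjoint from $V$ and lies on the left of the other strips;
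\item $\mu=2c\sin\vartheta/\varepsilon$ is larger than $4+4/(1-\kappa)$.
\end{itemize}
Put $\psi(s)=2c\max(0,1-|s|/\varepsilon)$. Let $\chi\geq0$ be a smooth function equal to $1$ on $[-c,c]$ and to $0$ outside $(-c',c')$. The \emph{push} $P_j\in\HH$ is the time one map of the vector field $\psi(s_j)\chi(t_j)d_j$. It sends $a_j$ to $b_j$, and
\begin{equation}\label{push}
P_j(x)=x+\psi(s_j(x))\,d_j\qquad\text{if $x$ and $P_j(x)$ are outside $V$.}
\end{equation}

Let $N$ be a positive multiple of $n$. A \emph{model of length $N$} is a composition
\[
G=K_NP_{N-1}K_{N-1}\cdots K_1P_0K_0,
\]
with each $K_j\in\HH$ supported in $V$, such that for $0\leq j<N$ the orbit $O_j$ of $(K_jP_{j-1}\cdots P_0K_0)^{-1}(a_j)$ is a strand from $\alpha_j$ to $\omega_j$. A sequence $\sigma\in\{-1,1\}^{\Z/N\Z}$ is \emph{admissible} if no two consecutive terms equal $1$ and every color contains an index $j$ with $\sigma_j=-1$.

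\begin{prop}\label{model}
Let $G$ be a model of length $N$ and let $\sigma$ be admissible. There is exactly one fixed point $z\in\D$ with $w_G(O_j,z)=\sigma_j$ for all $j$, and its index is $\pm1$.
\end{prop}

\begin{proof}
Join $\Id$ to $G$ by following the flows of the pushes and isotopies of the $K_j$ supported in $V$. A trajectory never leaves a cap $B_i$ in the future, nor a cap $A_i$ in the past. So the trajectory of a fixed point $z$ is either contained in one cap or disjoint from $V$. Put $x_j=K_jP_{j-1}\cdots P_0K_0(z)$.

\smallskip\noindent\emph{Winding numbers.}
Suppose that the trajectory of $z$ avoids $A_j\cup B_j$. Then $s_j(x_j)\neq0$, since otherwise $P_j(x_j)\in B_j$. The trajectory of $O_j$ stays in $A_j$, then follows $\Delta_j$ from $a_j$ to $b_j$ during the push $P_j$, then stays in $B_j$. Apply Lemma \ref{formula} to the time interval of this push, during which $z(t)$ stays on one side of $\Delta_j$. The right-hand side is a multiple of $2\pi$, so it is unchanged if we deform this piece of $z(t)$ to a constant path on the same side. It is then the angle swept by the chord minus $\angle$, which is $0$ on the left and $-2\pi$ on the right. Hence
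\[
w_G(O_j,z)=\operatorname{sign}s_j(x_j).
\]
Every cap is strictly on the left of some chord. So if the trajectory of $z$ lies in a cap, all the winding numbers of some color equal $1$, and they do not form an admissible sequence.

The fixed points we seek thus correspond to the sequences $(x_j)_{j\in\Z/N\Z}$ outside $V$ with $x_{j+1}=P_j(x_j)$ and $\sigma_jv_j>0$, where $v_j=s_j(x_j)$. Consider such a sequence.

\smallskip\noindent\emph{We have $s_i(x_j)>-\varepsilon$ for all $i$ and $j$.}
In the region $R=\{x\in\Db\mid s_i(x)\leq-\varepsilon\}$, only $P_{i-1}$ and $P_{i+1}$ move points, and they do so in the disjoint sets $R\cap S_{i-1}$ and $R\cap S_{i+1}$. By \eqref{ident}, the first set is forward invariant and the second is backward invariant under all pushes. A periodic sequence that meets $R$ therefore moves in at most one direction, so it is constant. Its value is on the left of some chord, which contradicts admissibility.

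\smallskip\noindent\emph{We have $|v_j|<\varepsilon$ for all $j$.}
Otherwise $v_j\geq\varepsilon$ for some $j$, and $x_{j+1}=x_j$. By admissibility $\sigma_{j\pm1}=-1$, so the numbers $s_{j\pm1}(x_j)=v_{j\pm1}$ lie in $(-\varepsilon,0)$. Thus $S_{j-1}$ meets $S_{j+1}$, and $n=3$. Put $a=v_{j-1}+\varepsilon>0$ and $b=v_{j+1}+\varepsilon>0$. Since $s_{j\pm2}=s_{j\mp1}$, formulas \eqref{ident} and \eqref{push} give
\[
0<s_{j+2}(x_{j+2})+\varepsilon=a-\mu b,\qquad0<s_{j-2}(x_{j-1})+\varepsilon=b-\mu a.
\]
This is impossible because $\mu>1$.

\smallskip\noindent\emph{Existence and uniqueness.}
Now $s_{j-1}(x_j)=v_{j-1}$ and $s_{j+1}(x_j)=v_{j+1}+\mu(\varepsilon-\sigma_jv_j)$. The first identity in \eqref{ident} becomes
\begin{equation}\label{linear}
\sigma_jv_j=\kappa\varepsilon+\mu^{-1}(v_{j-1}+v_{j+1}-2\cos\vartheta\,v_j),\qquad j\in\Z/N\Z.
\end{equation}
Since $\mu>4$, the contraction principle for the sup norm shows that \eqref{linear} has a unique solution, and that
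\[
|\sigma_jv_j-\kappa\varepsilon|\leq\frac{4\kappa\varepsilon}{\mu-4}<\kappa(1-\kappa)\varepsilon.
\]
Hence $0<\sigma_jv_j<\varepsilon$. Conversely, given this solution, define $x_j\in S_{j-1}\cap S_j$ by $s_{j-1}(x_j)=v_{j-1}$ and $s_j(x_j)=v_j$. These points are outside $V$, and \eqref{linear} says that $x_j+\psi(v_j)d_j=x_{j+1}$. Both points have $|t_j|<c$, so $P_j(x_j)=x_{j+1}$.

Finally, $G$ is affine near $x_0$. Nearby fixed points would have the same winding numbers, so $x_0$ is isolated and its index is $\pm1$.
\end{proof}

\section{Construction of a first periodic orbit}\label{s:first}

Fix a domain $J_0\supset\OO$, a truncation $g_0$ on $J_0$, and an isotopy from $\Id$ to $g_0$. The trajectory $z_i(t)$ of $z_i$ tends to $\alpha_i$ as $t\to-\infty$ and to $\omega_i$ as $t\to+\infty$. We make three successive choices, each valid for all $i$.
\begin{itemize}
\item Replace $z_i$ by a point of its orbit and choose an integer $T\geq1$ so that $z_i(t)\in V^{\delta/2}_{\alpha_i}$ for $t\leq0$ and $z_i(t)\in V^{\delta/2}_{\omega_i}$ for $t\geq T$.
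\item Choose $\delta'<\delta$ so that $V^{\delta'}$ misses $z_i([0,T])$ and the support of $P_i$.
\item Choose an integer $M\geq T$ so that $z_i(t)\in V^{\delta'/2}$ for $t\leq T-M$ and for $t\geq M$.
\end{itemize}
Let $N$ be a positive multiple of $n$, and let $0=\tau_0<\tau_1<\dots<\tau_N=q$ be integers with $\tau_{j+1}-\tau_j\geq M$. For $0\leq j<N$, let $O_j$ be the $f^q$-orbit of $f^{-\tau_j}(z_j)$, and let $X=\bigcup_jO_j$.

\begin{prop}\label{first}
Let $\sigma$ be admissible. There are a domain $J\supset J_0$, a truncation $g$ on $J$ and a fixed point $y$ of $f^q$ such that:
\begin{itemize}
\item the orbit of $y$ lies in the interior of a closed disk contained in $J\cap\D$;
\item $w_{g^q}(O_j,y)=\sigma_j$ for all $j$.
\end{itemize}
\end{prop}

We first identify the isotopy class of the iterate.

\begin{lem}\label{normal}
There is a model $G$ of length $N$, with strands $O_0,\dots,O_{N-1}$, such that $g_0^q\simeq_XG$.
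\end{lem}

\begin{proof}
Extend the sequence of times by $\tau_{j+N}=\tau_j+q$. The trajectories of the points of $X$ are the paths $u_j(t)=z_j(t-\tau_j)$, $j\in\Z$. Cut $[0,q]$ into the intervals $[\tau_j,\tau_j+T]$ and $[\tau_j+T,\tau_{j+1}]$, and factor $g_0^q$ accordingly. We treat each factor relative to the positions of the $u_k$ at the beginning of its interval.

On $[\tau_j+T,\tau_{j+1}]$, all the $u_k$ stay in $V^{\delta/2}$. Let $(h_t)_{t\in[0,1]}$ be the corresponding piece of the isotopy, starting at $\Id$, and let $(K_t)$ be given by Lemma \ref{cut}. Then $(K_1K_t^{-1}h_t)$ is a relative isotopy from $K_1$, which is supported in $V$, to our factor.

On $[\tau_j,\tau_j+T]$, the paths $u_k$ with $k\neq j$ stay in $V^{\delta'/2}$, while $u_j$ goes from $z_j(0)$ to $z_j(T)$ in the open disk $U=\D\setminus V^{\delta'}$. Let $(h_t)_{t\in[0,1]}$ be the corresponding isotopy. Lemma \ref{cut} gives $(K_t)$, supported in $V^{\delta'}$, that moves the $u_k$ with $k\neq j$ as $(h_t)$ does. Choose $K',K''$ supported in $V\cap U$ with $K'(z_j(0))=a_j$ and $K''(b_j)=z_j(T)$. Join $\Id$ to $K''P_jK'$ by an isotopy $(p_t)$ supported in $\overline U$. The isotopy $(p_t^{-1}K_t^{-1}h_t)$ fixes the points $u_k(\tau_j)$ with $k\neq j$, and moves $z_j(0)$ along a loop in $U$. By Lemma \ref{loop}, our factor is relatively isotopic to $K_1K''P_jK'$.

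Composing these factors gives the model.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Let $g$ be a truncation on a domain containing $J_0$. By Lemmas \ref{trunc} and \ref{normal}, $g^q\simeq_XG$. Along this isotopy, consider the fixed points whose winding numbers are the $\sigma_j$. Every point of $S^1$ is strictly on the left of some chord $\Delta_j$ with $\sigma_j=-1$. So by Lemma \ref{apriori}(b) these fixed points stay in a compact subset of $\D$. By Propositions \ref{cont} and \ref{model}, $g^q$ has such a fixed point $y$.

It remains to choose $J$. The polygonal lines of the $O_j$ form a compact set $C\subset\D\cup E$. If $J$ contains $f^k(C)$ for $0\leq k\leq q$, then $g^q=f^q$ on $C$. Lemma \ref{apriori}(b) then confines $y$ to a compact set $\mathcal K\subset\D$ that depends neither on $J$ nor on $g$. Require $J$ also to contain a closed disk of $\D$ whose interior contains $f^k(\mathcal K)$ for $0\leq k\leq q$. Then the $g$-orbit of $y$ is an $f$-orbit.
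\end{proof}

\begin{cor}\label{prime}
For every prime $q\geq2nM$ there are a periodic orbit $Y_1$ of $f$ of period $q$, a truncation $g_1$ on a domain $J_1$, a strand $O\subset\OO$ of $g_1^q$, and points $y,y'\in Y_1$ such that
\[
w_{g_1^q}(O,y)\neq w_{g_1^q}(O,y').
\]
The domain $J_1$ contains $\OO$ and a closed disk of $\D$ with $Y_1$ in its interior.
\end{cor}

\begin{proof}
Apply Proposition \ref{first} with $N=2n$, $\tau_j=jM$ for $j<N$, and $\sigma=(1,-1,\dots,-1)$. Put $O=O_0$ and $y'=f^{\tau_n}(y)$. Since $O_0=f^{\tau_n}(O_n)$, formula \eqref{conj} gives $w(O,y')=w(O_n,y)=-1$, whereas $w(O,y)=1$. Thus $y'\neq y$, and the period of $y$ is $q$.
\end{proof}

Together with Brouwer's lemma, this already proves the main theorem of \cite{LC1}.

\section{Construction of a second periodic orbit}\label{s:second}

This section is independent of the two previous ones.

\begin{prop}\label{second}
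Let $h\in\HH$, let $y,y'\in\D$ be two fixed points of $h$, and let $O$ be a strand of $h$. Suppose that
\[
\ell=L_h(y,y')\neq0\qquad\text{and}\qquad d=\tfrac12\big(w_h(O,y')-w_h(O,y)\big)\neq0.
\]
There is $C>0$ with the following property. Let $m$ be large, let $a$ be an integer between $0$ and $m\ell$ at distance at least $C$ from both, and let $H\simeq_{O\cup\{y,y'\}}h^m$. Then $H$ has a fixed point $z\in\D\setminus\{y,y'\}$ with
\[
L_H(z,y)=a,\qquad L_H(z,y')=a+d.
\]
\end{prop}

We begin with some choices that do not depend on $m$. By \eqref{conj} we may assume that $y=0$. Fix an isotopy $(h_t)$ from $\Id$ to $h$, and a circle $\Gamma=\{|x|=R\}$, $R<1$, that avoids $O$ and surrounds the trajectories of $y$ and $y'$. Let $\alpha,\omega$ be the ends of $O$. In this section $V=V_\alpha^\delta\cup V_\omega^\delta$, where the two caps are disjoint and lie outside $\Gamma$. Choose $u\in O$ and an integer $T\geq1$ with $h_t(u)\in V_\alpha^{\delta/2}$ for $t\leq0$ and $h_t(u)\in V_\omega^{\delta/2}$ for $t\geq T$.

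By smoothing and general position, there is $\beta\simeq_{O\cup\{y,y'\}}h^T$ that is a diffeomorphism near $\Gamma$ and makes $\beta(\Gamma)$ transverse to $\Gamma$. Put $r(x)=(R-|x|)/\eta$ and $\An=\{0\leq r\leq1\}$. For small $\eta>0$, the annulus $\An$ still surrounds the trajectories of $y$ and $y'$. Moreover $\An\cap\beta^{-1}(\An)$ is a disjoint union of squares $Q_p$, indexed by the points $p\in\Gamma\cap\beta^{-1}(\Gamma)$, and $(r,r\circ\beta)$ maps each $Q_p$ homeomorphically onto $[0,1]^2$. Let $\epsilon_p=\pm1$ be the orientation of this chart.

Let $D_t$ be the identity outside $\Gamma$, the rotation of angle $2\pi tr(x)$ on $\An$, and the rotation of angle $2\pi t$ inside $\An$. For $m>T$, put $k=(m-T)\ell$ and let $O'$ be the $h^m$-orbit of $u$.

\begin{lem}\label{normal2}
There is $K\in\HH$, supported in $V$, such that $G=KD_k\beta$ is isotopic to $h^m$ relative to $O'\cup\{y,y'\}$.
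\end{lem}

\begin{proof}
For $0\leq t\leq m-T$, the set $h_t(h^T(O'))$ lies in $V^{\delta/2}$. Let $(K_t)$ be given by Lemma \ref{cut}. The isotopy $(D_{\ell t}^{-1}K_t^{-1}h_t)_{0\leq t\leq m-T}$ fixes $h^T(O')$, and moves $y$ and $y'$ inside $\Gamma$ along loops with linking number $0$. By Lemma \ref{loop}, $h^{m-T}$ is isotopic to $K_{m-T}D_k$ relative to $h^T(O')\cup\{y,y'\}$.
\end{proof}

We now attach two integers to each square. Put $\gamma(x)=\Arg\frac{x-y'}{x-y}$ for $x\notin[y,y']$. If $F\in\HH$ fixes $y$ and $y'$, and if $x,F(x)\notin[y,y']$, set
\[
\nu_F(x)=\frac1{2\pi}\Big(\Theta_F(x,y')-\Theta_F(x,y)-\gamma(F(x))+\gamma(x)\Big).
\]
This integer is locally constant in $x$, additive under composition, and zero on $S^1$. In particular $\nu_K$ and $\nu_{D_k}$ vanish on the connected invariant set $\{r\leq1\}$. Apply Lemma \ref{formula} on $[0,T]$ to $y$ and to $y'$, and subtract. Since $\Phi^-(u,y')-\Phi^-(u,y)=\gamma(u)$, and likewise for $\Phi^+$ at $\beta(u)$, we get
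\[
\nu_\beta(u)=d.
\]
Let $\nu_p$ be the value of $\nu_\beta$ on $Q_p$. Define an odd integer $w_p$ by
\begin{equation}\label{wp}
\pi(w_p-1)=\Phi^-(u,x)+\Theta_\beta(u,x)-\Phi^+(\beta(u),\beta(x)),\qquad x\in Q_p.
\end{equation}
The right-hand side is continuous with values in $2\pi\Z$, so it does not depend on $x$.

\begin{lem}\label{inv}
Let $m$ be large. Every fixed point $z\in\An$ of $G$ lies in some $Q_p$, and then $L_G(z,y')-L_G(z,y)=\nu_p$ and $w_G(O',z)=w_p$.
\end{lem}

\begin{proof}
Since $KD_k$ preserves $\An$, we have $\beta(z)\in\An$. The first equality follows from the additivity of $\nu$.

For the second, join $\Id$ to $G$ by a fixed isotopy $(\beta_t)$ ending at $\beta$, followed by $(D_{kt})$ and by $(K_t)$. During the last two stages, the trajectory of $O'$ lies in a cap and that of $z$ lies in $\An$. During the first stage, the trajectory of $z$ lies in the compact set $\bigcup_t\beta_t(\An)\subset\D$, which is independent of $m$. The points $h^{mi}(u)$ with $i\neq0$ are as close as we like to $\alpha$ or $\omega$ when $m$ is large, and they remain so under $(\beta_t)$. Lemma \ref{formula} therefore applies to the time interval during which $u$ moves to $\beta(u)$. It gives \eqref{wp}.
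\end{proof}

\begin{lem}\label{sum}
There is an odd integer $w^*$ such that the sum of the $\epsilon_p$, over the points $p$ with $\nu_p=d$ and $w_p=w^*$, is not zero.
\end{lem}

\begin{proof}
Let $W$ be the set of points $x\in\Db$ with $r(x)\leq0$, $r(\beta(x))\leq0$ and $\nu_\beta(x)=d$. It is a compact surface with corners. It contains $u$ in its interior, and it misses $S^1$ because $d\neq0$. Its boundary is made of pieces of $\Gamma$ and of $\beta^{-1}(\Gamma)$, and its corners are the points $p$ with $\nu_p=d$.

The variation of $\arg(u-x)$ along $\partial W$ is $2\pi$. This argument has the continuous determination $\Phi^-(u,x)$ on $\Gamma$, and the continuous determination $\Phi^+(\beta(u),\beta(x))-\Theta_\beta(u,x)$ on $\beta^{-1}(\Gamma)$. At a corner $p$ they differ by $\pi(w_p-1)$. Near $p$, the set $W$ is the quadrant $\{r\leq0,\ r\circ\beta\leq0\}$, so $\epsilon_p$ determines whether $\partial W$ passes from $\Gamma$ to $\beta^{-1}(\Gamma)$ or conversely. Hence
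\[
\sum_{\nu_p=d}\epsilon_p(w_p-1)=\pm2.
\]
Group the terms according to the value of $w_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Choose $C_0$ such that $|\Theta_\beta(\cdot,y)|\leq2\pi C_0$ on $\An$, and such that at every point $x\neq y,y'$ at least one of $|\Theta_\beta(x,y)|$ and $|\Theta_\beta(x,y')|$ is at most $2\pi C_0$. Put $C=C_0+|d|+T|\ell|+2$. Then $a$ and $a+d$ lie between $0$ and $k$, at distance at least $C_0+2$ from both.

Let $(F_s)$ be an isotopy from $G$ to $H$ relative to $O'\cup\{y,y'\}$. Let $X$ be the set of pairs $(s,z)$, where $z\in\D\setminus\{y,y'\}$ is fixed by $F_s$ and
\[
L_{F_s}(z,y)=a,\qquad L_{F_s}(z,y')=a+d,\qquad w_{F_s}(O',z)=w^*.
\]
These points stay away from $S^1$ by Lemma \ref{apriori}(a). They stay away from $y$ and $y'$ because $L_{F_s}(y,y')=m\ell$ differs from $a$ and from $a+d$. So $X$ is compact, and open in the set of all fixed pairs. By Proposition \ref{cont}, it suffices to show that the index of $G$ on $X_0$ is not zero.

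Let $z\notin\An$ be a fixed point of $G$ other than $y$ and $y'$. Then $\beta(z)\notin\An$, so $\Theta_{D_k}(\beta(z),y)$ and $\Theta_{D_k}(\beta(z),y')$ belong to $\{0,2\pi k\}$. Also $|\Theta_K(\cdot,y)|<\pi$ and $|\Theta_K(\cdot,y')|<\pi$, since the caps are convex. By \eqref{cocycle}, one of $L_G(z,y)$ and $L_G(z,y')$ is within $C_0+1$ of $0$ or $k$. Thus $X_0\subset\An$.

The fixed points $z\in Q_p$ with $L_G(z,y)=a$ are the zeros of
\[
\Xi(z)=\Big(r(\beta(z))-r(z),\ \Theta_\beta(z,y)+2\pi k\,r(\beta(z))-2\pi a\Big).
\]
Use the chart $(r,r')=(r,r\circ\beta)$. On $\partial Q_p$, the first component of $\Xi$ vanishes only at $(0,0)$ and $(1,1)$. At these two corners the term $\Theta_\beta(z,y)$ is too small to affect the sign of the second component. So $\Xi$ is homotopic, without zeros on $\partial Q_p$, to the affine map $(r'-r,\,2\pi(kr'-a))$. This map has one zero, in the interior, and determinant $-2\pi k$.

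Near its zeros, $\Xi$ is the displacement of $G$ read in the coordinates $(r,\arg)$. The index of $G$ on these fixed points is therefore $\epsilon_p$, up to a sign that does not depend on $p$. By Lemma \ref{inv}, the index on $X_0$ is, up to sign, the sum in Lemma \ref{sum}.
\end{proof}

\section{Proof of the pseudo-Anosov property}\label{s:pA}

We now prove Theorem \ref{main}. Fix a prime $q\geq2nM$, and let $Y_1,g_1,J_1,O,y,y'$ be given by Corollary \ref{prime}. If $g_1$ is pseudo-Anosov relative to $Y_1$, then so is $f$ by Lemma \ref{trunc}, and we are done. Suppose that it is not.

The reducible case of Proposition \ref{NT} cannot occur, because the iterates of $Y_0$ would divide the $q$ points of $Y_1$ into blocks of equal size. So we are in the periodic case, and $k\neq0$ since $g_1$ permutes $Y_1$ nontrivially. Put $h=g_1^q$. Computing the linking number of $y$ and $y'$ for $g_1^{qr}$ gives $rL_h(y,y')=qk\neq0$. Hence Proposition \ref{second} applies to $h$.

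Choose a large prime $m\neq q$ and an integer $a$ as in that proposition, such that $m$ divides neither $a$ nor $a+d$. If $g$ is a truncation on a domain $J\supset J_1$, then $g^{qm}\simeq_{\OO\cup Y_1}h^m$ by Lemma \ref{trunc}. Writing $L=L_{g^{qm}}$, we obtain a fixed point $z$ of $g^{qm}$ with
\[
L(z,y)=a,\qquad L(z,y')=a+d.
\]
Choose $J$ as in Section \ref{s:first}. If it contains the first $qm$ iterates under $f$ of two segments $[y,e]$ and $[y,e']$, with $e\neq e'$ in $E$, then Lemma \ref{apriori}(a) confines $z$ to a compact subset of $\D$ independent of $J$ and $g$. Enlarging $J$ once more, we ensure that the $g$-orbit $Y_2$ of $z$ is an $f$-orbit, and that $Y=Y_1\cup Y_2$ lies in the interior of a closed disk contained in $J\cap\D$. By Lemma \ref{trunc}, it remains to prove the following.

\begin{prop}
The homeomorphism $g$ is pseudo-Anosov relative to $Y$.
\end{prop}

\begin{proof}
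The point $z$ is not fixed by $g^q$, since $m$ does not divide $a$. In particular $Y_2\cap Y_1=\emptyset$. By \eqref{conj}, $L(g^{mi}(z),y)=L(z,g^{-mi}(y))$, and $g^m$ acts transitively on $Y_1$. As $d\neq0$, it follows that
\begin{equation}\label{nonconst}
L(\cdot,y)\text{ is not constant on the $g^m$-orbit of }z.
\end{equation}
So $z$ is not fixed by $g^m$ either, and its period is $qm$.

In the periodic case of Proposition \ref{NT}, all the linking numbers $L(x,x')$ of points of $Y$ would be equal. This is false, since $d\neq0$.

Consider the reducible case. Let $r$ be the least positive integer with $g^r(Y_0)=Y_0$. It divides the period of every point of $Y_0$, and each of $Y_0\cap Y_1$ and $Y_0\cap Y_2$ is either empty or a single $g^r$-orbit.

If $Y_0\subset Y_1$, then $Y_0=Y_1$, because $q$ is prime and $\#Y_0\geq2$. Lemma \ref{red}, applied to $g^{qm}$ and $v=z$, gives $L(z,y)=L(z,y')$, a contradiction. So $Y_0$ meets $Y_2$. Replacing $\Delta$ by an iterate, we may assume that $z\in Y_0$. There are three possibilities.
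\begin{itemize}
\item $r=1$ or $r=m$. Then $Y_0$ misses $Y_1$, either because $Y_0\neq Y$ or because $m$ does not divide $q$. It contains the $g^m$-orbit of $z$. Lemma \ref{red}, applied to $g^{qm}$ and $v=y$, contradicts \eqref{nonconst}.
\item $r=q$. Then $Y_0$ contains at most one point of $Y_1$, so it omits $y$ or $y'$. Lemma \ref{red}, applied to $g^q$ and that point, shows that $m$ divides $a$ or $a+d$.
\item $r=qm$. Then $Y_0=\{z\}$.
\end{itemize}
Each of these is impossible, so $g$ is pseudo-Anosov relative to $Y$.
\end{proof}

\section{Construction of examples}\label{s:ex}

We prove Theorem \ref{char} and Remark (3). Theorem \ref{main} shows that (a) implies (b), after conjugating by a reflection if necessary. Proposition \ref{stab} shows that (b) implies (c). It remains to prove the last assertion of Theorem \ref{char}, which shows that (c) implies (a).

After a conjugation, we may assume that no three of the chords $[\alpha_i,\omega_i]$ are concurrent. They form a directed graph whose vertices are their crossings. The following lemma is close to the second remark after \cite[Th\'eor\`eme 0.1]{LC1}.

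\begin{lem}
If this graph has a directed cycle, then {\rm(a)} holds.
\end{lem}

\begin{proof}
Take a simple directed cycle enclosing the least area. No chord passes through its interior, since it would cut off a smaller directed cycle. So the cycle bounds a convex polygon. Up to a reflection, this polygon is the intersection of the left half-planes of its sides. It is compact in $\D$, so the open counterclockwise arcs $(\alpha_i,\omega_i)$ of these sides cover $S^1$.

Take a minimal subcover. It has at least three arcs, because if two of them covered $S^1$, the left sides of their chords would be disjoint in $\D$. Index these arcs by the cyclic order of their initial points. Since they cover $S^1$, the point $\alpha_{i+1}$ comes before $\omega_i$. By minimality, the final points are in the same cyclic order, and $\alpha_{i+1}$ comes after $\omega_{i-1}$. This is (iii).
\end{proof}

For each $i$, take a smooth vector field on $\Db$ of the form $\varphi_id_i$, where $d_i$ is the direction of the $i$-th chord, and where $0\leq\varphi_i\leq1$ is positive on the open chord and zero on $S^1$. Fix $\tau>0$. Choose $z_i$ on the chord so that its orbit under the time $\tau$ map avoids the crossings. Now cut off the field, without changing it on the chord, so that it is supported in a thin strip that avoids the other chosen orbits. The composition $f\in\HH$ of the time $\tau$ maps realizes the family.

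Follow a point through the successive factors of the iterates of $f$. Each move takes place in a strip, in the direction of its chord. Whenever the strip in use changes, the point lies near a crossing. If the strips are thin enough, two successive such crossings are either equal, or the second follows the first on a common chord.

If (a) fails, the graph has no directed cycle, so this sequence of crossings is finite or eventually constant. From some time on, the point moves only in one direction, or in two independent directions. Being bounded, it converges. This completes the proof of Theorem \ref{char}.

Finally, apply the same construction to a family satisfying (iii). By the same argument, a periodic orbit that is not a fixed point must pass near two different crossings. The distance it travels is then bounded below independently of $\tau$, while each iterate of $f$ moves it by at most $n\tau$. Its period therefore tends to infinity as $\tau\to0$, which proves Remark (3).

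\end{document}
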